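\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sub}{\operatorname{Sub}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\br}{\mathbf R}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp necessary conditions]{Sharp necessary conditions for the solvability of subprincipal type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P\in\Psi^m_{\mathrm{cl}}$ be a properly supported classical pseudodifferential operator with principal symbol $p$. If $P$ is of principal type, its solvability is decided by the Nirenberg--Treves condition $(\Psi)$. This forbids $\im ap$ to change sign from $-$ to $+$ along the oriented null bicharacteristics of $\re ap$, for $a\ne0$. The necessity is due to Moyer and H\"ormander \cite[Sect.~26.4]{H} and the sufficiency to Dencker \cite{D0}. This paper is about necessary conditions when $p$ vanishes to order $k\ge2$ on a nonradial involutive manifold $\Sigma_2$, so that the subprincipal symbol $p_s$ comes into play.

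For real $p$, sign changes of $\im p_s$ along the leaves of $\Sigma_2$ were studied by Mendoza and Uhlmann \cite{MU} and by Dencker \cite{Dl}. Borgeke \cite{B} has recently treated semiclassical models of this kind. A sufficient condition, for real $p$ with nondegenerate Hessian, is given in \cite{D3}.

Sign changes transversal to the leaves are the subject of Dencker's papers \cite{D1} and \cite{D2}. The first concerns condition $\sub(\Psi)$, which is $(\Psi)$ for $p_s$ on $\Sigma_2$. It is shown to be necessary when $p_s$ is essentially constant on the leaves, provided that at sign changes of infinite order both $\hess p$ and $dp_s\wedge d\bar p_s$ are bounded by a power of $|p_s|$. The second concerns condition $\sub_k(\Psi)$, which is $(\Psi)$ for the leading term $q$ of an inhomogeneous blowup of $p+p_s$. Its necessity is proved under four further hypotheses, recalled in Remark~\ref{compare}. The main one bounds the normal gradient of $q$, and infinitely many of its derivatives, by $|q|^{1/k+\varepsilon}$. Examples in \cite{CPT} and \cite{D2} show that some such hypothesis is needed when $k=2$, but they say nothing about $k\ge3$ or about the right exponents.

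We show that $\sub_k(\Psi)$ is not necessary in general for any $k$, and that it is necessary under a single pointwise bound on the normal gradient (Theorem~\ref{thmA}). This bound is weaker than the one in \cite{D2}, and no bounds on its derivatives or on the Hessian are required. For $k\ge3$ it restricts only the real part of $q$, and it is void for sign changes of order at most $k-2$. It is sharp: the theorem fails at the endpoint, and it characterizes nonsolvability in a family of differential operators. We also show that $\sub(\Psi)$ is necessary with no condition on $dp_s\wedge d\bar p_s$, under a power bound on the Hessian which is again optimal (Theorem~\ref{thmB}).

The blowup and the formulation of the problem are taken from \cite{D2}, but the proof is different. It uses neither complex eikonal equations nor minimal bicharacteristics. An averaging argument shows that, along a generic bicharacteristic and at a generic frequency, the symbol is small on a tube that is wide enough for the uncertainty principle, in the spirit of \cite{F}. The pseudomodes are then squeezed wave packets, corrected as in \cite{Ha}. The averaging estimate is related to the estimates for roots of smooth functions in \cite{CJS} and \cite{GG}.

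Sect.~\ref{state} contains the results and Sect.~\ref{exe} the examples of sharpness. The operator is reduced to a normal form in Sect.~\ref{norm}, and the pseudomodes are constructed in Sect.~\ref{modes}. Both steps rest on Lemma~\ref{select}, which is proved in Sect.~\ref{lempf}. The theorems are proved in Sect.~\ref{pf}.

\section{Statement of results}\label{state}

After conjugation with elliptic Fourier integral operators we have $\Sigma_2=\{\eta=0\}$. Here $(x,y)\in\br^{n-d}\times\br^d$ with $0<d<n-1$, the dual variables are $(\xi,\eta)$, and $\xi\ne0$. We write $w=(x,\xi)$, so the leaves are given by $w=\mathrm{const}$. Let $p$ and $p_s$ be the first two terms of the Weyl symbol of $P$. Let $k\ge2$ be an integer such that $p$ vanishes to order at least $k$ on $\Sigma_2$. The blowup
\begin{equation}\label{blow}
q_\mu(w,y,\eta)=\mu^{-k}p(x,y,\xi,\mu\eta)+p_s(x,y,\xi,\mu\eta)=q+\mu q'+O(\mu^2)
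\end{equation}
is smooth up to $\mu=0$. The terms $q$ and $q'$ are polynomials in $\eta$, and $q'$ has no constant term. In \cite{D2}, $q$ is the reduced subprincipal symbol $p_{s,k}$, and $q_\mu$ agrees modulo $O(\mu^k)$ with the extended subprincipal symbol $q_{s,k}$. All Hamilton fields in this section are taken in the $w$ variables.

Fix $y_0$, $\eta_0$ and a smooth function $a(w)\ne0$, and put
\[
A_\mu(w,\eta)=\re a(w)q_\mu(w,y_0,\eta).
\]
Let $\gamma(t)$, $t\in I$, be a compact injective arc of a null bicharacteristic of $A_0(\cdot,\eta_0)$, on which $H_{A_0}\ne0$. We allow $\gamma$ to be a point. Near $\gamma\times\{\eta_0\}$ the set $S=\{A_0=0\}$ is a smooth hypersurface. Let $g$ be the restriction of $\im aq(\cdot,y_0,\cdot)$ to $S$, and put
\[
[g]_l=\sum_{|\alpha|\le l}|\partial^\alpha g|
\]
in some fixed coordinates on $S$.

\begin{defn}\label{fail}
Condition $\sub_k(\Psi)$ \emph{fails at} $\gamma\times\{\eta_0\}$ if every neighborhood of this set contains an arc of a null bicharacteristic of $A_0(\cdot,\eta)$, with $\eta$ constant, on which $g$ changes sign from $-$ to $+$. Condition $\sub(\Psi)$ \emph{fails at} $\gamma$ if $\eta_0=0$ and these arcs can be taken with $\eta=0$.
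\end{defn}

Let $Y$ be a compact convex set containing $y_0$, for example $\{y_0\}$. For $(w,\eta)$ near $\gamma\times\{\eta_0\}$, $y$ near $Y$ and an integer $j\ge 2$, consider the conditions
\begin{align}
|\partial_yq_\mu|&\le C(|q_\mu|+\mu^j), &&0\le\mu\ll1,\tag{L$_j$}\\
|\partial_\eta q(w,y,\eta)|&\le C\,[g]_{j-2}^{\varepsilon}\,[g]_{j-1}^{1/j}, &&(w,\eta)\in S,\tag{D$_j$}
\end{align}
the second for some $\varepsilon>0$. Condition (L$_j$), which also makes sense for $j=1$, says that the blowup is essentially constant on the leaves modulo $O(\mu^j)$. Condition (D$_j$) limits the drift along the leaves.

The curve $\gamma$ determines a curve in $\Sigma_2$ only modulo the leaves. The choice matters only if $q$ degenerates along a whole interval.

\begin{defn}\label{lift}
An interval $I'\subset I$ of positive length is \emph{degenerate} if $q=0$ and $H_q=e(t,y,\eta)\dot\gamma(t)$ at $(\gamma(t),y,\eta)$, with a scalar $e$, for all $t\in I'$, $y\in Y$ and $\eta\in\br^d$. A \emph{lift} of $\gamma$ is a curve $\Gamma=\{(\gamma(t),y(t),0):t\in I\}\subset\Sigma_2$, with $y\in C^1(I,Y)$, such that
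\begin{equation}\label{lifteq}
\dot y=\re\partial_\eta(q'/e)\big|_{\eta=\eta_0}\quad\text{on every degenerate interval.}
\end{equation}
\end{defn}

Under our hypotheses $e\ne0$ at $\eta_0$, see the proof of Lemma~\ref{sign}. If there is no degenerate interval, in particular if $\gamma$ is a point, then $y\equiv y_0$ is a lift.

We call $P$ \emph{solvable at} $\Gamma$ if there is an $N$ such that, for every $f\in H^{\mathrm{loc}}_{(N)}$, some distribution $u$ satisfies $\Gamma\cap\wf(Pu-f)=\emptyset$. This follows from local solvability at the projection of $\Gamma$ by \cite[Theorem~26.4.2]{H}.

\begin{thm}\label{thmA}
Let $2\le j\le k$ and assume {\rm(L$_j$)} and {\rm(D$_j$)}. If $\sub_k(\Psi)$ fails at $\gamma\times\{\eta_0\}$, then $P$ is not solvable at any lift of $\gamma$.
\end{thm}

The next theorem is stated with $k=2$ in \eqref{blow}, but $p$ may vanish to any higher order. We put $g_0=g|_{\eta=0}$.

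\begin{thm}\label{thmB}
Let $k=2$ and $\eta_0=0$. Assume that $|\partial_yp_s|\le C|p_s|$ on $\Sigma_2$ near $\gamma\times Y$, and that for some $l\ge0$ and $\varepsilon>0$ we have there
\begin{equation}\label{hesscond}
\|\hess p(w,y)\|\le C[g_0]_l^\varepsilon\quad\text{when }(w,0)\in S .
\end{equation}
If $\sub(\Psi)$ fails at $\gamma$, then $P$ is not solvable at any lift of $\gamma$.
\end{thm}

Condition \eqref{hesscond} is void if $g_0$ vanishes to finite order, or if $p$ vanishes to third order. Thus Theorem~\ref{thmB} weakens the Hessian condition of \cite{D1} and removes its condition on $dp_s\wedge d\bar p_s$.

\begin{cor}\label{cor}
Let $k\ge3$, assume {\rm(L$_k$)}, and let $\sub_k(\Psi)$ fail at $\gamma\times\{\eta_0\}$. Then $P$ is not solvable at any lift of $\gamma$ in each of the following cases:
\begin{enumerate}
\item $[g]_{k-2}\ne0$ on $\gamma\times\{\eta_0\}$;
\item $|\partial_\eta A_0|\le C[g]_{k-2}^\varepsilon[g]_{k-1}^{1/k}$ on $S$, for example if $A_0$ is independent of $\eta$.
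\end{enumerate}
\end{cor}

\begin{proof}
In case (1), (D$_k$) is trivial. In case (2), let $f$ be the restriction of $q(\cdot,y,\cdot)$ to $S$. Then $|f|\le C|g|$ by (L$_k$), so Taylor's formula with a step of size $|g|^{1/2}$ gives
\[
|df|\le C[g]_1^{1/2}\le C[g]_{k-2}^{1/6}[g]_{k-1}^{1/k}.
\]
Since $\partial_\eta$ is tangent to $S$ modulo $O(|\partial_\eta A_0|)$, we obtain (D$_k$).
\end{proof}

\begin{rem}\label{compare}
These results contain the main theorem of \cite{D2}, which assumes:
\begin{itemize}
\item[(a)] $|\partial_yq_{s,k}|\le C|q_{s,k}|$;
\item[(b)] $\partial_\eta q'=0$ where $q=0$;
\item[(c)] $|\partial_\eta q|\le C|q|^{1/k+\varepsilon}$, if $\eta_0\ne0$;
\item[(d)] $\|\hess p\|\le C|q|^\varepsilon$, if $k=2$.
\end{itemize}
In (c) and (d) the same bounds are also required for all derivatives along a certain symplectic foliation. Now (a) gives (L$_k$), hence $|q|\le C|g|$ on $S$, and then (c) gives (D$_k$). By (b), $q'$ vanishes identically on degenerate intervals, so $y\equiv y_0$ is a lift. Thus Theorem~\ref{thmA} applies when $\eta_0\ne0$. When $\eta_0=0$, Theorem~\ref{thmB} applies, since \eqref{lifteq} then reads $\dot y=\re(\partial_\eta p_s/e)$. (For $k=\infty$ we read (b) as $\partial_\eta p_s=0$ where $p_s=0$.)

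We use (L$_j$) only as an inequality. It does not make a complex symbol independent of $y$ up to a smooth factor, as $\tau+i(1+y)t\xi$ shows, so we avoid the factorization lemmas of \cite{D1,D2}.
\end{rem}

\section{Examples}\label{exe}

Here $(t,x)\in\br^2$ play the role of the variables $x$ above, and we take $a=1$ and $y_0=0$. Let $w_0$ be the point over the origin with $\xi=1$ and $\tau=\eta=0$.

Our operators have coefficients independent of $x$. To prove solvability at $w_0$ it then suffices to take the Fourier transform in $x$ and show that
\begin{equation}\label{apr}
\|v\|\le C\xi^N\|P^*v\|,\qquad v\in C_0^\infty(\Omega),\quad \xi\gg1,
\end{equation}
for a fixed neighborhood $\Omega$ of the origin in the $(t,y)$ space. Indeed, let $\Pi$ be the projection on these frequencies. The Hahn--Banach theorem solves $Pu=\Pi f$ in $\br\times\Omega$ for $f\in H_{(N)}$, and $w_0\notin\wf(f-\Pi f)$.

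We also use an elementary estimate. Let $\Xi$ be a real function on an interval, which either has no sign change from $-$ to $+$ or satisfies $\int|\Xi|\le C$. Then
\begin{equation}\label{ode}
\sup|v|\le C'\int|v'+\Xi v|\,dt,\qquad v\in C_0^\infty .
\end{equation}
In the first case one integrates from the left end point as long as $\Xi\ge0$, and from the right end point otherwise.

\begin{exe}\label{ex1}
For $k\ge2$, $r\ge0$ and odd $\ell$, consider on $\br^4$ the operator
\[
P_{k,\ell,r}=D_x^{k-2}D_t+t^rD_{y_1}D_{y_2}^{k-1}+it^\ell\big(D_{y_2}^k-D_x^{k-1}\big).
\]
\emph{It is solvable at $w_0$ if and only if $\ell+1\ge k(r+1)$.}

We have $q_\mu=q=\xi^{k-2}\tau+t^r\eta_1\eta_2^{k-1}+it^\ell(\eta_2^k-\xi^{k-1})$. This is of subprincipal type and independent of $y$, and $\sub_k(\Psi)$ fails at $w_0$ with $\eta_0=(0,2)$. Near this point, $|\partial_\eta q|$ is comparable to $|t|^r+|t|^\ell$ and $[g]_l$ to $|t|^{\max(\ell-l,0)}$. Thus (D$_j$) holds if and only if $\ell+1<j(r+1)$, and Theorem~\ref{thmA} with $j=k$ gives the ``only if'' part.

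For the converse, take Fourier transforms in $x$ and $y_2$, with $\xi\ge1$. The operator becomes $\xi^{k-2}(D_t+t^rVD_{y_1}+i\Xi)$, where
\[
V=\eta_2^{k-1}\xi^{2-k},\qquad \Xi=t^\ell\Lambda,\qquad\Lambda=\eta_2^k\xi^{2-k}-\xi .
\]
If $\Lambda>0$, then $\theta=|\eta_2|^k\xi^{1-k}>1$, and
\begin{equation}\label{VL}
\Lambda\le\xi\theta,\qquad |V|^k=\xi\theta^{k-1}\ge\max(\Lambda,1).
\end{equation}
Consider an arc of an integral curve of $\partial_t+t^rV\partial_{y_1}$ in $\{|t|<1,\ |y_1|<1\}$. On it, $\Xi$ can change sign from $-$ to $+$ only if $\Lambda>0$ and the arc meets $t=0$. In that case $|Vt^{r+1}|\le2(r+1)$ on the arc, so $\Lambda|t|^{\ell+1}\le|Vt^{r+1}|^k\le C$. Hence \eqref{ode} holds on every arc. Since the flow preserves the measure, we obtain \eqref{apr}.
\end{exe}

So $\sub_k(\Psi)$ is not necessary for solvability, for any $k$. For $j=k$, Theorem~\ref{thmA} is false with $\varepsilon=0$, as the case $\ell+1=k(r+1)$ shows. Taking $r=0$, we see that $k-2$ cannot be replaced by $k$ in Corollary~\ref{cor}(1), nor by $k-1$ when $k$ is even.

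\begin{exe}\label{ex2}
Let $1\le j<k$ with $k-j$ odd, let $r$ be even, and let $\ell>j(r+1)$ be odd. \emph{Then
\[
P_{k,\ell,r}-iy_1D_{y_2}^jD_x^{k-1-j}
\]
is solvable at $w_0$.} It has the same $q$ as before and satisfies (L$_j$).

Now $\Xi=t^\ell\Lambda-y_1\Lambda'$, where $\Lambda'=\eta_2^j\xi^{1-j}$ and $V\Lambda'\ge0$. Along the integral curves,
\[
\dot\Xi=t^r(\ell t^{\ell-1-r}\Lambda-V\Lambda').
\]
If $\Lambda\le0$, this is nonpositive. If $\Lambda>0$, then $\Lambda\le\xi\theta^j=|V|^j|\Lambda'|$. Put $\vartheta=(r+1)/\ell<1/j$. At a zero of $\Xi$ with $|y_1|<\rho$ we get
\[
t^{\ell-1-r}\Lambda=(|t|^\ell\Lambda)^{1-\vartheta}\Lambda^\vartheta\le\rho^{1-\vartheta}|\Lambda'||V|^{j\vartheta}\le\rho^{1-\vartheta}V\Lambda' .
\]
For small $\rho$, therefore, $\Xi$ decreases near each of its zeros, and \eqref{ode} gives \eqref{apr}.
\end{exe}

If $r\ge4$ and $\ell\le j(r+1)+2$, this operator satisfies (D$_{j+1}$). Taking $j=k-1$, we see that (L$_k$) cannot be weakened to (L$_{k-1}$) in the case $j=k$ of Theorem~\ref{thmA}. Moreover $|\partial_\eta q|\le C|q|^{r/\ell}$, and $r/\ell\to1/j$ as $r\to\infty$. So the exponent $1/j$ is optimal also when $k-j$ is odd.

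\begin{exe}\label{ex3}
The power in \eqref{hesscond} cannot be replaced by any weaker modulus. Let $0<\omega(s)\le1$ be increasing, with $\omega(s)/s^\varepsilon\to\infty$ as $s\to0$ for every $\varepsilon>0$. Put
\[
\alpha(t)=\operatorname{sgn}(t)e^{-1/|t|},\qquad \epsilon_\nu=e^{-2^\nu},\qquad\theta_\nu=2^{-\nu^2}\omega(\epsilon_{\nu+1}).
\]
Divide $[2^{-\nu-1},2^{-\nu}]$ into four equal parts. Let $b(t)$ consist of rescaled copies of a fixed bump function, with integrals $\theta_\nu$, $-\theta_\nu$, $0$, $\theta_\nu$ on the four parts. Let $W(t,y)$ be $e^{2iy/\theta_\nu}$ times a bump with integral $\epsilon_\nu$ on the third part, and zero on the others. Both functions vanish for $t\le0$. They are smooth, since $\log(1/\theta_\nu)=o(2^\nu)$. Define $P$ on $\br^3$ by
\[
P^*=D_t+b(t)D_y^2-i\alpha(t)D_x-iW(t,y).
\]
Then $p_s=\tau+i\alpha\xi$ violates $\sub(\Psi)$ at $w_0$, and $\|\hess p\|\le C\omega(|\alpha|)$. \emph{Nevertheless $P$ is solvable at $w_0$.}

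Given $\xi\gg1$, choose $\nu$ with $\xi\le1/\epsilon_\nu\le\xi^2$. Let $v$ be supported where $|t|,|y|<1$, and put $v_0=v(2^{-\nu-1},\cdot)$ and $\mathcal E=\int\|P^*v(t)\|\,dt$. We have $t\alpha(t)\ge0$, and $\xi\alpha\le1$ on $[0,2^{-\nu}]$, so $\sup_t\|v(t)\|\le C(\|v_0\|+\mathcal E)$.

Let $\mathcal T=e^{-i\theta_\nu D_y^2}$. Up to scalar factors comparable to $1$ and errors $O(\mathcal E)$, the values of $v$ after the first and the fourth part are
\[
\mathcal Tv_0\qquad\text{and}\qquad\mathcal T\exp(-\epsilon_\nu e^{2iy/\theta_\nu})v_0 .
\]
Both functions are therefore $O(\mathcal E)$ in $L^2(|y|>1)$. If we expand the exponential, the $l$-th term has modulus $\epsilon_\nu^l|\mathcal Tv_0(y-4l)|/l!$. On $[3,5]$ the terms with $l\ne1$ add up to $O(\mathcal E)$. Hence $\epsilon_\nu\|v_0\|\le C\mathcal E$, which gives \eqref{apr} with $N=2$.
\end{exe}

\begin{exe}
The condition \eqref{lifteq} cannot be omitted. Let $\alpha$ vanish on $[0,1]$, be negative to the left and positive to the right. Regard $D_t+D_y+i\alpha(t)D_x$ as a second order operator with $p=0$. By \eqref{ode} on $|y|<1/4$, it is solvable at $\{-1\le t\le2,\ x=y=\tau=\eta=0,\ \xi=1\}$. The lifts have $\dot y=1$ on $[0,1]$.
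\end{exe}

Two borderline questions remain open. We do not know whether $\varepsilon=0$ is always admissible in the more restrictive condition (c) of Remark~\ref{compare}. Nor have we shown that the exponent $1/j$ is optimal when $k-j$ is positive and even.

\section{The normal form}\label{norm}

From now on $h\to0$ along a sequence, which we thin out when convenient. We write $u\la v$ if $u\le C_\epsilon h^{-\epsilon}v$ for every $\epsilon>0$, and $u\approx v$ if also $v\la u$. The notation $u\asymp v$ means comparability up to constants. A sequence of smooth functions is \emph{tame} if each of its derivatives, including the one of order zero, is $\la1$. A quantity between $h^C$ and $h^c$ is called a \emph{power}. The positive constants $c$ and $C$ may change from line to line.

\begin{lem}\label{interp}
Let $u$ be defined on a fixed convex body, with $|\partial^\alpha u|\le C_\alpha h^{-C}$ for all $\alpha$. Let $K\ge h^C$ and $0<r\le\infty$. If $\|u\|_{L^r}\la K$, then $|\partial^\alpha u|\la K$ for all $\alpha$.
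\end{lem}

\begin{proof}
Every point lies in a copy of the body which is contained in it and scaled by $h^\epsilon$. There $u$ differs from a Taylor polynomial of high degree by $O(K)$ in $C^{|\alpha|}$. All quasinorms on polynomials of a given degree are equivalent. Hence $|\partial^\alpha u|\la h^{-C'\epsilon}K$, with $C'$ independent of $\epsilon$.
\end{proof}

The following lemma selects the bicharacteristic. It is proved in Sect.~\ref{lempf}.

\begin{lem}\label{select}
Let $G(t,\omega)$ be real and tame, for $t$ in an interval of bounded length and $\omega=(z,\eta)$ in a ball of radius $\approx1$. Here $z\in\br^{2N}$, and $\eta$ may be absent. Assume that $G\le-K_0$ at the left end point and $G\ge K_0$ at the right end point, where $K_0\approx1$. Let $\beta_0$ be a power.

Then there are a point $\omega_*=(z_*,\eta_*)$ in the concentric ball of half the radius, a subinterval $J=[t_-,t_+]$ of length $T$, and $K>0$, such that $\beta=KT\approx\beta_0$, $K\la\beta^{1/2}$, and:
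\begin{enumerate}
\item[(i)] at $\omega_*$ we have $G(t_\pm)=\pm K$, $|G|\le K$ on $J$, and $\int_J|G|\,dt=o(K)$;
\item[(ii)] $|\partial^\alpha G|\la KT^{-|\alpha|}$ on $J\times\{\omega_*\}$, for all $\alpha$;
\item[(iii)] there is a linear symplectic map $L$, with $\|L\|\le\beta^{-1/12}$, such that
\[
|G(t,z_*+\beta^{1/2}LZ,\eta_*)|\la K\quad\text{for }t\in J,\ |Z|\le\beta^{-1/12}.
\]
\end{enumerate}
Suppose in addition that $G=G_\mu$ is a fixed smooth function of $(t,\omega,\mu)$, and that the sign condition holds for $\mu_0\le\mu\le2\mu_0$, where $\mu_0$ is a power. Let $\beta_0=\mu_0^{j-\delta}$, with an integer $j\ge2$ and $0<\delta<1$. Then $\mu\in[\mu_0,2\mu_0]$ can be chosen so that {\rm(i)--(iii)} hold together with
\begin{enumerate}
\item[(iv)] $|\partial^\alpha G_0|\la KT^{-\max(|\alpha|,\,j-1)}$ on $J\times\{\omega_*\}$, for all $\alpha$.
\end{enumerate}
\end{lem}

We treat the two theorems together and may assume $\varepsilon\le1$. For Theorem~\ref{thmA} we put $\delta=\varepsilon/(4j)$. For Theorem~\ref{thmB} we put $j=2$ and $\delta=\varepsilon/(8l+8)$. In both cases $\delta\le1/8$.

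Darboux' theorem and the flow of $H_{A_\mu}$ give symplectic charts $w=\chi_{\eta,\mu}(t,z,\tau)$, with $z\in T^*\br^{n-d-1}$, such that
\[
A_\mu(\chi_{\eta,\mu}(t,z,\tau),\eta)=\tau,\qquad\chi_{\eta_0,0}(t,0,0)=\gamma(t).
\]
They are defined in a fixed convex neighborhood of $I\times\{0\}\times\{0\}$ and depend smoothly on $(\eta,\mu)$ near $(\eta_0,0)$. Put
\[
G_\mu(t,z,\eta)=\im(aq_\mu)(\chi_{\eta,\mu}(t,z,0),y_0,\eta).
\]
Then $G_0$ is $g$, written in the coordinates $(t,z,\eta)$ on $S$. For Theorem~\ref{thmB} we only use $\eta=0$, where $q_\mu=p_s$, and we take the chart independent of $\mu$.

By Definition~\ref{fail} there are points $\omega_\nu\to(0,\eta_0)$ and intervals, contained in shrinking neighborhoods of $I$, such that $G_0(\cdot,\omega_\nu)$ is negative at the left end point and positive at the right one. This persists for small $\mu$ on a ball about $\omega_\nu$, whose radius we let tend to zero. Choose $\mu_0=\mu_0(\nu)\to0$ so small that it holds for $\mu\le2\mu_0$, and that the radius and the lower bound for $|G_\mu|$ at the end points exceed $1/|\log\mu_0|$.

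Apply Lemma~\ref{select} with $\beta_0=\mu_0^{j-\delta}$. For Theorem~\ref{thmB} we only need (i)--(iii), and we take $\mu=\mu_0$ and $\eta_*=0$. Put $h=\mu^k$, which is comparable to $\mu_0^k$. Then
\[
\beta\approx\mu^{j-\delta},\qquad\mu^j=o(K),\qquad \kappa=h/\beta\ \text{ is a power}.
\]
We may assume that $J$ converges to an interval or a point $J_\infty\subset I$. Write $w(t,z,\tau)=\chi_{\eta_*,\mu}(t,z,\tau)$ and $G(t)=G_\mu(t,z_*,\eta_*)$.

Let $Y'$ be a compact convex neighborhood of $Y$ near which the hypotheses hold. Gronwall's inequality gives
\begin{equation}\label{gron}
|q_\mu(w,y,\eta_*)|+\mu^j\asymp|q_\mu(w,y_0,\eta_*)|+\mu^j,\qquad y\in Y'.
\end{equation}
For $t\in J$ and $y\in Y'$ define $F$, $E$ and $\varphi$ by
\[
\bar q_\mu(w(t,z_*,\tau),y,\eta_*)=KF+E\tau+O(\tau^2),\qquad\varphi=F/E.
\]

\begin{lem}\label{sign}
We have $|E|\ge c$ and $|\varphi|+|\partial_y\varphi|\le C|G(t)|/K+o(1)$. Moreover, $\im\varphi\ge c$ when $t=t_-$, and $\im\varphi\le-c$ when $t=t_+$.
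\end{lem}

\begin{proof}
By \eqref{gron}, for small real $\tau$,
\[
|KF+E\tau+O(\tau^2)|+\mu^j\asymp|\tau|+|G(t)|+\mu^j .
\]
A small fixed $\tau$ gives $|E|\ge c$. (The same argument with $\mu=0$ shows that $e\ne0$ in \eqref{lifteq}.) Taking $\tau=0$ gives the bound for $\varphi$, and the hypothesis on $\partial_yq_\mu$ then gives the one for $\partial_y\varphi$.

At $t=t_\pm$, the choice $\tau=-K\re\varphi$ gives $|\im\varphi|\ge c$. The sign of $\im\varphi$ is therefore independent of $y$. At $y_0$ we have $\bar aKF=-iG$ and $\bar aE=1-iB$ with $B$ real, so $\im\varphi=-G/(K(1+B^2))$.
\end{proof}

\begin{lem}\label{drift}
There are functions $V(t,y)$, bounded in $C^\infty$, such that for any fixed $R$,
\begin{equation}\label{drifteq}
\partial_\eta q_\mu(w(t,z,0),y,\eta)=\mu V(t,y)+O(\mu h^c/T)
\end{equation}
when $t\in J$, $y\in Y'$, $|z-z_*|\le\mu^{3/4}$ and $|\eta-\eta_*|\le R\beta/\mu$. If $J_\infty$ has positive length, then it is degenerate, and on $J_\infty\times Y$ we have $E\to\bar e$ and $V\to e\,\partial_\eta(q'/e)$, evaluated at $\eta_0$.
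\end{lem}

\begin{proof}
Note that $R\beta/\mu\la\mu^{1-\delta}$, so $R\beta/\mu\le\mu^{3/4}$ for small $h$.

\emph{The case of Theorem~\ref{thmA}.} Put
\[
v_\mu(t,z,y,\eta)=(\partial_\eta q_\mu)(\chi_{\eta,\mu}(t,z,0),y,\eta).
\]
Let $\Omega$ be the set of $(t,z,\eta)$ within distance $C\mu^{3/4}$ of $J\times\{\omega_*\}$. We claim that
\begin{equation}\label{v0}
T|v_0|\le C\mu h^c\quad\text{on }\Omega,\text{ for }y\in Y'.
\end{equation}
This is trivial if $T\le\mu^{1+1/j}$. Otherwise we use (ii), (iv) and the fact that $G_\mu-G_0=O(\mu)$ in $C^\infty$. On $J\times\{\omega_*\}$ they give
\begin{equation}\label{jets}
[G_0]_{j-2}\la\beta T^{1-j}+\mu\la\mu^{1/j-\delta},\qquad T[G_0]_{j-1}^{1/j}\la\beta^{1/j}.
\end{equation}
Hence (D$_j$) yields $T|v_0|\la\mu^{1-\delta/j+\varepsilon(1/j-\delta)}\le\mu^{1+2\delta}$ there. If $T\ge\mu^{1/3}$, Taylor's formula and (iv) show that the final bounds in \eqref{jets} persist on $\Omega$. If $T\le\mu^{1/3}$, then $Tv_0$ changes by $O(\mu^{13/12})$ over the distance $C\mu^{3/4}$. This proves \eqref{v0}.

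Put $V=\mu^{-1}(v_\mu-v_0)(t,z_*,y,\eta_*)$. Let $M$ be the supremum of $|\partial_\eta q_\mu|$ over the points in the lemma. Since $A_\mu(w(t,z,0),\eta_*)=0$, we can write
\[
w(t,z,0)=\chi_{\eta,\mu}(t',z',\tau'),\qquad(t',z',\eta)\in\Omega,\quad\tau'=O(\mu^{3/4}M).
\]
Therefore
\[
\partial_\eta q_\mu=v_0(t',z',y,\eta)+\mu V(t,y)+O\big(\mu^{3/4}(\mu+M)\big).
\]
This gives first $M\le C(\mu+\mu h^c/T)$, and then \eqref{drifteq}.

Assume now that $T\ge c$, so that $K=o(\mu)$. By (iv), $g$ vanishes to infinite order on $\gamma(J_\infty)\times\{\eta_0\}$. By (L$_j$) and (D$_j$), so do the restrictions of $q$ and $\partial_\eta q$ to $S$. In the chart $\chi_{\eta_0,0}$, the hypersurface $S$ is therefore tangent to $\{\tau=0\}$ to infinite order there, and $q|_{\tau=0}$ vanishes to infinite order. Since $q$ is a polynomial in $\eta$, it follows that $q=0$ and $d_wq=e\,d\tau$ on $\gamma(J_\infty)$ for all $\eta$, where $e=\partial_\tau q$. So $J_\infty$ is degenerate and $E\to\bar e$.

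Let $\sigma=d\tau(\partial_\mu\chi_{\eta_0,\mu}(t,0,0))$ at $\mu=0$. Then $V\to\partial_\eta q'+\sigma\partial_\eta e$. The function $q_\mu(\chi_{\eta_*,\mu}(t,z_*,0),y,\eta_*)$ is $o(\mu)$ by \eqref{gron}, and so is its value at $\mu=0$ by (iv). The limit of the difference quotient gives $q'+e\sigma=0$. Thus $V\to e\,\partial_\eta(q'/e)$.

\emph{The case of Theorem~\ref{thmB}.} Here
\[
\partial_\eta q_\mu=(\hess p)\eta+\mu\partial_\eta p_s+O(\mu|\eta|),
\]
with the coefficients evaluated on $\Sigma_2$, and $|\eta|\la\mu^{1-\delta}$. By \eqref{hesscond} and (ii),
\[
T\|\hess p\|\la\min\big(T,(\beta T^{-l-1})^\varepsilon\big)+\mu^{3/4}\la\beta^{\varepsilon/(2l+2)}+\mu^{3/4}\la\mu^{4\delta}.
\]
This gives \eqref{drifteq} with $V=\partial_\eta p_s(w(t,z_*,0),y,0)$. If $T\ge c$, then $g_0$ vanishes to infinite order on $\gamma(J_\infty)$ by (ii). So do the restrictions of $p_s$ and $\hess p$ to $\{\tau=0\}$, and $J_\infty$ is degenerate. At $\eta=0$ we have $q'=0$ and $\partial_\eta q'=\partial_\eta p_s$, which gives the limit of $V$.
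\end{proof}

We now pass to operators. Put $\op b=b^w(x,y,hD_x,h\mu^{-1}D_y)$. By homogeneity, the symbol of $h^{m-1}P^*$ in this quantization is $\bar q_\mu+O(h)$ in $C^\infty$, on compact sets where $\xi\ne0$. Let $Q$ be the operator obtained by multiplying this symbol by a function in $C_0^\infty$ which equals $1$ near $\gamma\times Y'\times\{\eta_0\}$.

A symplectic embedding $\chi$ of a convex set is joined to a linear one by the dilations $r^{-1}(\chi(r\,\cdot)-\chi(0))$, for a suitable origin. On a smaller convex set it is therefore the composition of an affine symplectic map and a compactly supported Hamiltonian flow. Quantizing these for $\chi=\chi_{\eta_*,\mu}$, we obtain unitary operators $U$ in the $x$ variables. By Egorov's theorem \cite[Ch.~11]{Z}, $U^*(\op b)U$ has the symbol $b\circ\chi+O(h)$, which is $O(h^\infty)$ outside the support of $b\circ\chi$. All of this is uniform, since $(\eta_*,\mu)$ stays in a compact set.

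Next make the substitutions
\begin{equation}\label{scale}
t=t_-+Ts,\qquad z=z_*+\beta^{1/2}LZ,\qquad\eta=\eta_*+\beta\mu^{-1}\zeta ,
\end{equation}
which are implemented exactly by unitary operators. The variables $X=(Z,y,\zeta)$ are then quantized with the parameter $\kappa$, and $hD_t=K\kappa D_s$. We denote the Weyl quantization in $X$ by $f^w$, and put
\[
\mathcal D_R=\{0\le s\le1,\ |Z|\le R,\ y\in Y',\ |\zeta|\le R\}.
\]

\begin{prop}\label{prep}
The function $\varphi$ is tame in $(s,y)$. For any $R$ and $M$ there is a tame symbol $f(s,X)$, supported in a fixed compact set, such that
\begin{equation}\label{fform}
f=\varphi+T(\bar V/E)\cdot\zeta+O(h^c)\quad\text{in }C^\infty(\mathcal D_R)
\end{equation}
and, for $0\le s\le1$,
\begin{equation}\label{factor}
K^{-1}U^*QU=\mathcal A\,(\kappa D_s+f^w)+r^w+K^{M-1}\mathcal B\,(\kappa D_s)^M .
\end{equation}
Here $\mathcal A$ is a polynomial in $\kappa D_s$ whose coefficients have tame symbols, and $\mathcal B$ is uniformly bounded on $L^2$. The symbol $r$ is $O(h^{-C})$ in $C^\infty$ and $O(h^M)$ in $C^\infty(\mathcal D_R)$.
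\end{prop}

\begin{proof}
Let $b$ be the symbol of $U^*QU$, with the left quantization in $(t,\tau)$. Near the points in question, $b=\bar q_\mu(w(t,z,\tau),y,\eta)+O(h)$. Taylor's formula in $\tau$ gives
\[
K^{-1}U^*QU=\sum_{i<M}b_i^w(\kappa D_s)^i+K^{M-1}\mathcal B(\kappa D_s)^M,\qquad b_i=K^{i-1}\partial_\tau^ib|_{\tau=0}/i! .
\]
Clearly $b_i=O(K^{i-1})$ in $C^\infty$, and $b_1=E+O(h^c)$ in $C^\infty(\mathcal D_R)$.

By (iii) and \eqref{gron}, $K^{-1}\bar q_\mu(w(t,z,0),y,\eta_*)\la1$ for $|Z|\le\beta^{-1/12}$. Apply Lemma~\ref{interp} in the variables $(s,\beta^{1/12}Z,y)$. It shows that $F$, and hence $\varphi$, is tame, and that this function equals $F+O(h^c)$ for $|Z|\le R$. For such $Z$ we have $|z-z_*|\le R\beta^{5/12}\le\mu^{3/4}$. We may thus integrate \eqref{drifteq} in $\eta$. Since $\beta/K=T$ and $h/K=O(\kappa)$, we get
\[
b_0=F+T\bar V\cdot\zeta+O(h^c).
\]
By Lemma~\ref{interp} this holds in $C^\infty(\mathcal D_R)$, and likewise on a slightly larger domain.

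It remains to divide. Given $f$, put $\Pi_0=1$ and $\Pi_{i+1}=\kappa D_s\Pi_i-\Pi_i\#f$, where $\#$ is the Weyl product. Then $(\kappa D_s)^i-\Pi_i^w$ has the right factor $\kappa D_s+f^w$. So \eqref{factor} holds with
\[
r=\sum_{i<M}b_i\#\Pi_i=b_0-b_1f+\mathcal N(f).
\]
If we truncate the expansions of the Weyl products at a high order, $\mathcal N$ becomes a differential polynomial in $f$. Each of its terms has tame coefficients and a factor $\kappa$ or $K$. Each step of the iteration $f\mapsto(b_0+\mathcal N(f))/b_1$, started at $b_0/b_1$, therefore gains a factor $h^c$. We stop after finitely many steps and cut off $f$ outside $\mathcal D_R$.
\end{proof}

\section{The pseudomodes}\label{modes}

The next proposition is a form of the Moyer--H\"ormander theorem which is uniform for tame symbols.

\begin{prop}\label{mode}
Let $\kappa$ be a power. Let $f(s,X)$, $0\le s\le1$, be tame and supported in a fixed compact set. Assume that the Hamilton flow $X(s,X_0)$ of $\re f$ is tame for $X_0$ in a ball of radius $\approx1$, and that on this ball
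\[
\im f(0,X_0)\ge c,\qquad\im f(1,X(1,X_0))\le-c .
\]
Then the ball contains a point $X_*$ with the following property. For every $M$ there is $u\in C_0^\infty((0,1);\mathcal S)$ with $\|u\|=1$ such that, for all $i\ge0$,
\begin{equation}\label{modeest}
\begin{gathered}
\|(\kappa D_s)^i(\kappa D_s+f^w)u\|\le C_ih^M,\qquad\|(\kappa D_s)^iu\|\le C_i\kappa^{-1},\\
\|\psi^w(\kappa D_s)^iu\|=O(h^\infty).
\end{gathered}
\end{equation}
Here $\psi(s,X)$ is any symbol which is $O(h^{-C})$ in $C^\infty$ and vanishes within a fixed distance of $X(s,X_*)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{select} to $G(s,X_0)=-\im f(s,X(s,X_0))$, with $z=X_0$ and $\beta_0=\kappa^{19/20}$. In this proof $X_*$, $J=[s_-,s_+]$, $T$, $K$, $\beta$ and $L$ refer to this application.

Put $X_*(s)=X(s,X_*)$ and $\mathcal M(s)=\partial_{X_0}X(s,X_*)$. This is a symplectic matrix, so its inverse is tame too. Let $\mathcal Q(s,\cdot)$ be the second order Taylor polynomial of $\re f(s,\cdot)$ at $X_*(s)$. Its flow is the affine map $X_*+\Delta\mapsto X_*(s)+\mathcal M(s)\Delta$, and Egorov's theorem is exact for its propagator. Conjugate by this propagator and substitute $\Delta=\kappa^{1/2}LZ$. Then $\kappa D_s+f^w$ becomes $\kappa D_s+\tilde f^w$, where $Z$ is quantized with the parameter $1$ and
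\[
\tilde f(s,Z)=(f-\mathcal Q)\big(s,X_*(s)+\kappa^{1/2}\mathcal M(s)LZ\big).
\]

We claim that
\begin{equation}\label{tube}
|\tilde f|\la K\quad\text{for }s\in J,\ |Z|\le\beta^{-1/12}.
\end{equation}
For these $Z$ we have $|\Delta|\le\beta^{1/3}$, so the real part is $\la\beta\le CK$. By (ii), $|\partial_{X_0}G|\la\min(1,K/T)\le K\beta^{-1/2}$ on $J\times\{X_*\}$. Hence $|\partial_X\im f|\la K\beta^{-1/2}+\beta^{1/3}$ at distances $\la\beta^{1/3}$ from $X_*(s)$. The distance between $X_*(s)+\mathcal M\Delta$ and $X(s,X_*+\Delta)$ is $\la\beta^{2/3}$. Thus $|\im\tilde f+G(s,X_*+\Delta)|\la K$, and \eqref{tube} follows from (iii), since $\kappa\le\beta$.

With $s=s_-+Tr$ the operator becomes
\[
\frac\kappa T\big(D_r-iW'(r)+\mathcal R^w\big),\qquad W'=\frac T\kappa G(s,X_*),\qquad\mathcal R(r,0)=0 ,
\]
and we normalize $W$ by $\min_{[0,1]}W=0$. Apply Lemma~\ref{interp} to \eqref{tube} in the variables $(r,\beta^{1/12}Z)$. It gives $|\partial_r^iW'|\la\beta/\kappa\approx\kappa^{-1/20}$ and
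\[
|\partial_r^i\partial_Z^\alpha\mathcal R(r,0)|\la\kappa^{-1/20}\beta^{|\alpha|/12}\la\kappa^{7/240},\qquad\alpha\ne0 .
\]
For arbitrary $Z$, each $Z$ derivative of $\tilde f$ gains a factor $\kappa^{1/3}$, up to polynomial growth in $Z$. A Taylor expansion at $Z=0$ of high order therefore shows that $\kappa^{-1/40}\mathcal R^w$ maps bounded sets of $C^\infty([0,1];\mathcal S)$ to bounded sets.

We can now solve the transport equations. Let $v_0$ be a fixed Gaussian, and put
\[
v_{l+1}(r)=-i\int_0^r\mathcal R^wv_l\,dr' .
\]
Then $v_l=O(\kappa^{l/40})$ in $C^\infty([0,1];\mathcal S)$.

By (i), $W'(0)=-\beta/\kappa$ and $W'(1)=\beta/\kappa$. The bound for $W''$ gives $r_0\ga1$ such that $W\ge r_0\beta/(2\kappa)$ on $[0,r_0]\cup[1-r_0,1]$. There $e^{-W}=O(h^\infty)$. Choose a tame $\phi\in C_0^\infty(0,1)$ equal to $1$ on $[r_0,1-r_0]$, and put $v=\phi e^{-W}\sum_{l\le N}v_l$. Then
\[
(D_r-iW'+\mathcal R^w)v=\phi e^{-W}\mathcal R^wv_N+(D_r\phi)e^{-W}\sum_{l\le N}v_l .
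\]
Since $W\le1$ on an interval of length $\ga\kappa^{1/20}$, we have $\|v\|\ga\kappa^{1/40}$.

Let $u$ correspond to $v/\|v\|$, with $N$ large. The operator $\kappa D_s$ corresponds to $(\kappa/T)D_r-\mathcal Q^w$, and each application of it costs a factor $\la1$. This gives the first two estimates in \eqref{modeest}. The last one holds because $\psi$, in the new variables, vanishes for $|Z|\le\kappa^{-1/3}$, while $v$ is rapidly decreasing in phase space.
\end{proof}

\section{Proof of Lemma \ref{select}}\label{lempf}

Let $\pi$ be a complex polynomial of degree at most $N$, with roots $x_i$, and put $\varrho(x)=\sum|x-x_i|^{-1}$. If the interval $I'$ has length at most $1$ and $B\ge2$, then
\begin{equation}\label{poly}
|\pi^{(l)}|\le\varrho^l|\pi|,\qquad\int_{I'}\min(\varrho,B)\,dx\le C_N\log B .
\end{equation}
Put $\lambda=\beta_0^2$ in the first part of the lemma, and $\lambda=\mu_0^j$ in the second. In both cases $\lambda=o(K)$ whenever $K\ga\beta_0$.

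\emph{Step 1: two mean value estimates.} For $l=|\alpha|\ge1$ we have
\begin{equation}\label{mean1}
\iint\Big(\frac{|\partial^\alpha G|}{|G|+\lambda}\Big)^{1/l}dt\,d\omega\la1 .
\end{equation}
Indeed, $\partial^\alpha$ is a linear combination of $l$-th powers of directional derivatives, so it suffices to integrate over a line segment. Divide the segment into $O(h^{-\epsilon})$ pieces of length at most $h^\epsilon$. On each piece, $G$ differs by $O(\lambda)$ in $C^l$ from a real Taylor polynomial, whose degree depends on $\epsilon$ but not on $h$. Let $\pi$ be this polynomial plus $i\lambda$. Then $|\pi|\asymp|G|+\lambda$, and the integrand is at most $C\min(1+\varrho,h^{-C})$. By \eqref{poly} each piece contributes $O(|\log h|)$, which proves \eqref{mean1}.

In the second part of the lemma we also have, for each $(t,\omega)$,
\begin{equation}\label{mean2}
\frac1{\mu_0}\int_{\mu_0}^{2\mu_0}\Big(\frac{|G_0|+\lambda}{|G_\mu|+\lambda}\Big)^{1/(j-1)}d\mu\le C|\log h| .
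\end{equation}
To see this, let $\pi(\mu)$ be $i\lambda$ plus the Taylor polynomial of $G_\mu$ of degree $j-1$ at $\mu=0$. Then $|\pi(\mu)|\asymp|G_\mu|+\lambda$ for $0\le\mu\le2\mu_0$. Expanding $\pi(0)$ about $\mu$, we get $|\pi(0)|\le C(1+\mu_0\varrho(\mu))^{j-1}|\pi(\mu)|$. The integrand is also bounded by $C/\lambda$, so \eqref{poly} applies.

\emph{Step 2: the choice of $\omega_*$ and $\mu$.} Consider the countable family of functions
\[
\Big(\frac{|\partial^\alpha G|}{|G|+\lambda}\Big)^{1/|\alpha|}\quad(\alpha\ne0),\qquad
\Big(\frac{|\partial^\alpha G_0|}{|G_\mu|+\lambda}\Big)^{1/\max(|\alpha|,\,j-1)},
\]
where the second kind occurs only in the second part of the lemma. Their integrals in $t$ have mean values $\la1$ with respect to $(\omega,\mu)$, with $\omega$ in the smaller ball. For the first kind this is \eqref{mean1}. For the second kind, use first \eqref{mean2} and then \eqref{mean1} for $G_0$.

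Enumerate the functions by $i\ge1$. By Chebyshev's inequality there is a point $(\omega_*,\mu)$ at which, for every $i$, the $i$-th integral is at most $2^{i+1}$ times its mean. We fix this point.

Let $J$ be \emph{any} interval, of length $T$, on which $|G|\le K$ for some $K\ge\lambda$. Then $\int_J|\partial^\alpha G|^{1/|\alpha|}dt\la K^{1/|\alpha|}$. After rescaling $J$ to $[0,1]$, this says that the $L^{1/|\alpha|}$ quasinorm of $\partial^\alpha G$ is $\la KT^{-|\alpha|}$. Lemma~\ref{interp} now gives (ii), uniformly in $J$ and $K$. The functions of the second kind give (iv) in the same way.

\emph{Step 3: the choice of $J$.} Put $K_i=2^{-i}K_0$. We construct decreasing intervals $J_i$, of length $T_i$, on which $|G|\le K_i$, with $G=-K_i$ at the left end point and $G=K_i$ at the right one. The right end point is the first point of the preceding interval where $G=K_i$, and the left one is the last point before it where $G=-K_i$.

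Since $G$ is tame, $K_i\la T_i$. In particular $K_0T_0\ga1$, and $K_i\la(K_iT_i)^{1/2}$. As long as $K_i\ge\lambda$, (ii) gives
\[
K_i\le T_{i+1}\sup_{J_i}|\partial_tG|\la T_{i+1}K_i/T_i .
\]
Hence $K_{i+1}T_{i+1}\ge K_iT_i/\Lambda$ for some $2\le\Lambda\la1$ independent of $i$.

Let $i_0$ be the first index with $K_iT_i\le\beta_0$, and let $N\to\infty$ so slowly that $\Lambda^N\la1$. By induction, $K_iT_i\approx\beta_0$ and $K_i\ge\lambda$ for $i_0\le i<i_0+N$. Moreover,
\[
\sum_iK_i^{-1}\int_{J_i}|G|\,dt\le\int_{J_0}\ \sum_{K_i\ge|G(t)|}\frac{|G(t)|}{K_i}\,dt\le2T_0 .
\]
One of our $N$ indices thus has $\int_{J_i}|G|\,dt\le2T_0K_i/N$. We take $J=J_i$ and $K=K_i$, and obtain (i).

\emph{Step 4: the choice of $L$.} Let $\theta=\partial_zG(t_-,\omega_*)$. By tameness and (ii), $|\theta|\la\min(1,K/T)\le K\beta^{-1/2}$. An orthogonal symplectic map takes $\theta$ to the first coordinate axis. Combining it with the scaling of the first pair of conjugate variables by $\beta^{\pm1/12}$, we obtain $L$ with $\|L\|\le\beta^{-1/12}$ and $|{}^tL\theta|=\beta^{1/12}|\theta|$.

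Let $\Delta=\beta^{1/2}LZ$ with $|Z|\le\beta^{-1/12}$. Then $|\Delta|\le\beta^{1/3}$ and $|\theta\cdot\Delta|\la K$. On $J\times\{\omega_*\}$ the second derivatives of $G$ are $\la\min(1,KT^{-2})$. Since $1/K=T/\beta$, it follows that
\begin{align*}
|(\partial_zG-\theta)\cdot\Delta|&\la K\beta^{-2/3}\min(T^2,\beta/T)\le K,\\
|\partial_z^2G|\,|\Delta|^2&\la K\beta^{-1/3}\min(T,\beta/T^2)\le K .
\end{align*}
The third order remainder is $\la\beta\le CK$. Taylor's formula now gives (iii). \qed

\section{The proof of Theorems \ref{thmA} and \ref{thmB}}\label{pf}

We return to the notation of Sect.~\ref{norm}. Let $\Gamma$ be a lift of $\gamma$, given by $y(t)$, and suppose that $P$ is solvable at $\Gamma$. Let $\mathcal O$ be a relatively compact open set containing the projection of $\Gamma$. By \cite[Lemma~26.4.5]{H} there are integers $N$, $\nu$ and a properly supported pseudodifferential operator $B$, with $\wf(B)\cap\Gamma=\emptyset$, such that
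\begin{equation}\label{solvest}
\|v\|_{(-N)}\le C\big(\|P^*v\|_{(\nu)}+\|v\|_{(-N-n)}+\|Bv\|_{(0)}\big),\qquad v\in C_0^\infty(\mathcal O).
\end{equation}

Let $f$ be given by Proposition~\ref{prep}, with $R$ and $M$ large. We check the hypotheses of Proposition~\ref{mode} on the ball of radius $1/|\log h|$ about the point $Z=0$, $y=y(\min J_\infty)$, $\zeta=0$. Put $\mathbf c=T\re(\bar V/E)$, which is $O(T)$ in $C^\infty$. By \eqref{fform}, Hamilton's equations for $\re f$ in $\mathcal D_R$ are
\[
\dot Z=O(h^c),\qquad\dot y=\mathbf c+O(h^c),\qquad\dot\zeta=-\partial_y\re\varphi-(\partial_y\mathbf c)\zeta+O(h^c).
\]
If $J_\infty$ is a point, then $y$ moves by $o(1)$. Otherwise the equation for $y$ converges to \eqref{lifteq} by Lemma~\ref{drift}. In both cases the $y$ component of the flow converges uniformly to the lift over $J_\infty$. By Lemma~\ref{sign},
\[
|\zeta|\le\frac C{KT}\int_J|G|\,dt+o(1),
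\]
with $C$ independent of $R$. For large $R$ the trajectories therefore stay at a fixed distance from the sides of $\mathcal D_R$. By (i) we also have $T|\zeta|=o(1)$. Thus $\im f=\im\varphi+o(1)$ along them, and Lemma~\ref{sign} gives the required signs at $s=0$ and $s=1$.

To see that the flow is tame, put $\Lambda=1+\sup|\partial_y^2\varphi|\la1$. The linearized equations have bounded coefficients in the norm $|\delta Z|+\Lambda|\delta y|+|\delta\zeta|$, so their fundamental matrix is $\la1$. The higher derivatives of the flow solve the same system with sources that are $\la1$ by induction.

Let $u$ be given by Proposition~\ref{mode}. Let $u_h$ be the function obtained from it by undoing \eqref{scale} and applying $U$, so that $\|u_h\|=1$. Since $K$ is a power, \eqref{factor} and \eqref{modeest} give
\[
\|Qu_h\|\le Ch^{M'},
\]
where $M'$ is as large as we please if $M$ is large. The Taylor expansion in $\tau$ used for \eqref{factor}, together with \eqref{modeest}, also shows that $(\op\psi)u_h=O(h^\infty)$ for every symbol $\psi$, bounded with all its derivatives, which vanishes near $\{(\gamma(t),y(t),\eta_0):t\in I\}$.

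Choose $\psi_0\in C_0^\infty$ equal to $1$ near this curve and supported close to it. Choose $\phi\in C_0^\infty(\mathcal O)$ equal to $1$ near the projection of the support of $\psi_0$, and put $v_h=\phi(\op\psi_0)u_h$. Then $v_h=u_h+O(h^\infty)$ in $L^2$. In the original variables, $\op\psi_0$ has the symbol $\psi_0(x,h\xi,y,h\eta/\mu)$, which is bounded in $S^0_{1-1/k,0}$. It is supported where $|\xi|\asymp1/h$, in a small conic neighborhood of $\Gamma$. There $Q$ has the same symbol as $h^{m-1}P^*$, and $B$ is smoothing. The calculus gives
\begin{gather*}
\|v_h\|_{(-N)}\ge ch^N,\qquad\|v_h\|_{(-N-n)}\le Ch^{N+n},\\
\|Bv_h\|_{(0)}=O(h^\infty),\qquad\|P^*v_h\|_{(\nu)}\le Ch^{M'+1-m-\nu}.
\end{gather*}
If $M'>N+m+\nu-1$, this contradicts \eqref{solvest} as $h\to0$. Hence $P$ is not solvable at $\Gamma$, which proves both theorems. \qed

\end{document}
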